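\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper,margin=2.2cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
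\numberwithin{equation}{section}

\title{Free integration of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lehner and Szpojankowski showed that, for small $z$, the conditional expectation of $(1-zP)^{-1}$, with $P$ a polynomial in bounded free variables, is obtained by substituting scalar matrices into a linearization. We extend this to every non-commutative rational function which has a conditional expectation at all, that is, to every integrable one. The variables may be unbounded and non-normal, the inverse of the linearizing pencil need not be integrable, and one may condition on an arbitrary subalgebra of each variable. For selfadjoint variables without atoms the result is a rational function of the remaining variables, with a linearization of no larger size. In the presence of atoms this can fail, and the obstruction is an arithmetic condition on their masses. The main tool is a criterion for a spectral gap in terms of ranks.
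\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Outline}

Conditional expectations of resolvents have been central to free probability since Voiculescu \cite{V93} and Biane \cite{Biane} proved that $\E_a[(z-a-b)^{-1}]$ is a resolvent of $a$ when $a$ and $b$ are free and selfadjoint. The operator-valued form of this subordination property \cite{V00,BMS,BB} applies to selfadjoint pencils shifted by a matrix with strictly positive imaginary part. Combined with linearization, it computes the distributions of selfadjoint polynomials \cite{BMS} and of rational expressions in which all inverses are bounded \cite{HMS}. See \cite{BBC} for its behaviour at real points and \cite{BYZ} for unbounded summands.

Lehner and Szpojankowski \cite{LS} view the conditional expectation as a partial integral. Let $a_1,\dots,a_n$ be free, bounded and selfadjoint, and suppose that $(1-z^mP)^{-1}=u^t(I_N-z\sum_i C_i\otimes a_i)^{-1}v$ for a polynomial $P$ of degree $m$. Their main theorem says that, for $z$ close to $0$,
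\begin{equation}\label{eq:LS}
\E_{a_1,\dots,a_k}\bigl[(1-z^mP)^{-1}\bigr]
=u^t\Bigl(I_N-z\sum_{i\le k}C_i\otimes a_i-z\sum_{j>k}C_jF_j\Bigr)^{-1}v,
\end{equation}
where the scalar matrices $F_j$ solve a fixed point system. They also treat one rational example under a smallness condition on its coefficients. A conditionally free version appears in \cite{CLS}.

We prove such a formula for an arbitrary rational function $r=u^tL^{-1}v$, assuming only that $r$ is integrable. The results just quoted all work with a bounded inverse of the pencil $L$. Integrability of $r$, however, concerns a single matrix coefficient of $L^{-1}$, and the other coefficients may have no expectation. The problem is to show that their singularities can be separated from $r$. Our tool for this is the following theorem, in which $\rk$ denotes the von Neumann rank.

\begin{theorem}[Rank criterion for a spectral gap]\label{thm:gap}
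Let $\cA_1,\dots,\cA_n$ be free subalgebras of a tracial von Neumann algebra, and let $T_i$ be a matrix over $\cA_i$ with $d$ columns. If
\[
\rk(T_1|_V)+\dots+\rk(T_n|_V)>\dim V
\]
for every nonzero subspace $V\subseteq\C^d$, then $\sum_iT_i^*T_i\ge c$ for some $c>0$. If the weak inequality holds for every $V$, then $\sum_i T_i^*T_i$ is injective.
\end{theorem}

The hypothesis resembles the finiteness condition for Brascamp--Lieb inequalities \cite{BCCT}. The argument then has three steps.
\begin{enumerate}[(i)]
\item Encode the linearization by idempotent matrices, one for each variable, and discard the part which does not contribute to $r$. This imitates the Kalman decomposition of a linear system \cite{Kailath}.
\item Use the rank inequality behind Theorem~\ref{thm:gap} to show that the remaining idempotents are as integrable as $r$.
\item Show that their conditional expectations are again idempotents. Here we use Voiculescu's derivation \cite{V99}, which also underlies the calculus of \cite{LS}.
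\end{enumerate}

The precise statements follow in the next subsection, and Section~\ref{sec:prelim} fixes notation.

Section~\ref{sec:rank} proves Theorem~\ref{thm:gap}.

Sections~\ref{sec:frames} and~\ref{sec:cond} contain the facts about idempotents needed in the three steps, together with the fixed point equations.

Section~\ref{sec:lin} deduces the remaining theorems, and Section~\ref{sec:ex} gives examples which show their limits.

\subsection{Subordination for integrable rational functions}

Throughout, $\cM$ is a von Neumann algebra with a faithful normal tracial state $\varphi$, generated by free von Neumann subalgebras $\cA_1,\dots,\cA_n$. We write $\wt\cM$ for the algebra of affiliated operators, and invertibility refers to this algebra unless a bounded inverse is specified. For $I\subseteq\{1,\dots,n\}$ let $\E_I$ be the conditional expectation onto the algebra generated by the $\cA_i$, $i\in I$. It is defined on $L^1(\cM)$. The Moore--Penrose inverse of a matrix $M$ is denoted by $M^\dagger$.

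\begin{theorem}[Subordination for integrable rational functions]\label{thm:main}
Let $C_0\in M_N(\C)$, $A_i\in M_N(\wt\cA_i)$ and $u,v\in\C^N$. Suppose that $L=C_0+A_1+\dots+A_n$ is invertible and that $r=u^tL^{-1}v$ is integrable.
\begin{enumerate}[(i)]
\item For every $I$ there are a matrix $F\in M_N(\C)$ and orthogonal projections $P,Q\in M_N(\C)$ such that
\begin{equation}\label{eq:main}
\E_I[r]=u^t\Bigl[P\Bigl(C_0+F+\sum_{i\in I}A_i\Bigr)Q\Bigr]^{\dagger}v.
\end{equation}
\item More generally, to each $j$ and each von Neumann subalgebra $\cB_j\subseteq\cA_j$ one can assign a linear relation $\Omega_j(\cB_j)\subseteq\wt\cM^N\oplus\wt\cM^N$, defined over $\cB_j$ and equal to the graph of $A_j$ if $\cB_j=\cA_j$, with the following property. For every choice of $\cB_1,\dots,\cB_n$ the system
\begin{equation}\label{eq:system}
C_0\xi+\eta_1+\dots+\eta_n=v,\qquad(\xi,\eta_j)\in\Omega_j(\cB_j)\quad(1\le j\le n)
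\end{equation}
has a solution, and every solution satisfies $u^t\xi=\E_{\cN}[r]$, where $\cN=\cB_1\vee\dots\vee\cB_n$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item[]
\item The case $A_i=C_i\otimes a_i$ covers every rational expression which can be evaluated in $\wt\cM$. In particular it covers $(1-zs)^{-1}$, for any polynomial or rational function $s$, at every $z$ where this operator exists and is integrable.
\item The scalar relations $\Omega_j(\C)$ take the place of the matrices $-zC_jF_j$ in \eqref{eq:LS}. They are determined by the individual variables, through the unique positive solution of a fixed point system and a passage to the limit (Proposition~\ref{prop:fixed} and Remark~\ref{rem:compute}).
\item Neither the projections $P,Q$ nor the generalized inverse can be omitted. For the natural principal value, the formula fails in weak $L^1$. See Section~\ref{sec:ex}.
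\end{enumerate}
\end{remark}

Now let $\cA_i$ be generated by a single selfadjoint operator $a_i$, possibly unbounded, and let $L=C_0+\sum_iC_i\otimes a_i$. We call $u^tL^{-1}v$ a \emph{linearization of size $N$}.

\begin{theorem}[Variables without atoms]\label{thm:diffuse}
Let $r=u^tL^{-1}v$ be a linearization of size $N$.
\begin{enumerate}[(i)]
\item If $r$ is integrable and the $a_i$, $i\in I$, have no atoms, then $\E_I[r]$ is a rational function of these variables and has a linearization of size at most $N$.
\item If no $a_i$ has atoms, $r\neq0$ and $N$ is minimal, then $L^{-1}=B+b\,r\,b'$ for a matrix $B$, a column $b$ and a row $b'$ with bounded entries. Hence, for every $0<p\le\infty$, we have $r\in L^p$ if and only if all entries of $L^{-1}$ are in $L^p$.
\end{enumerate}
\end{theorem}

Part (ii) is an analogue of the description of the matrix domain of a rational function by its minimal pencil \cite{Volcic}. For bounded variables it implies that a bounded rational function belongs to the unital $C^*$-algebra they generate. Results of this last kind were obtained through finite rank commutators for free groups \cite{DR,Linnell00} and for semicircular systems \cite{Miyagawa}. For rationality criteria see also \cite{Yin}.

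It remains to decide what happens to (i) when there are atoms. Their effect on ranks of rational functions was studied in \cite{SS,ACSY}. Call an atom of $a_i$ \emph{resonant} if it occurs in a finite list of atoms of $a_1,\dots,a_n$, with repetitions allowed, whose masses add up to an integer. Let $\cR$ be the algebra of rational functions of $a_1,\dots,a_n$. Let $\cR_I^+$ be the algebra of rational functions of the $a_i$, $i\in I$, and of their spectral projections at resonant atoms.

\begin{theorem}[The range of free integration]\label{thm:atoms}
For arbitrary free selfadjoint variables,
\[
\E_I[\cR\cap L^1]\subseteq\cR\cap\cR_I^+ .
\]
If at least one of the variables has no atoms, then $\E_I[\cR\cap L^1]=\cR_I^+\cap L^1$.
\end{theorem}

\begin{example}\label{ex:theta}
Let $b$ be semicircular, and let $a$ be free from $b$ with distribution $\theta\delta_0+(1-\theta)1_{[0,1]}\,dt$, where $0<\theta<1$. The projection onto $\ker a$ is not a rational function of $a$. Therefore $\E_a$ maps all integrable rational functions of $a,b$ to rational functions of $a$ if and only if $\theta$ is irrational.
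\end{example}

\section{Preliminaries}\label{sec:prelim}

\subsection{Linear algebra over affiliated operators}

We use the standard dimension theory of $\wt\cM$, see \cite[Chapter~8]{Luck}. For a finite dimensional Hilbert space $Z$ put $\wt Z=Z\otimes\wt\cM$. A \emph{module} in $\wt Z$ is the range of an orthogonal projection $p\in\operatorname{End}(Z)\otimes\cM$, and its dimension is $(\Tr\otimes\varphi)(p)$. Kernels and ranges of matrices over $\wt\cM$ are modules, and $\rk T=\dim\ran T$. The usual dimension formulas hold, and only the zero module has dimension zero. In particular an injective square matrix is invertible. For a subspace $V\subseteq Z$, we write $T|_V$ for the restriction of $T$ to $\wt V$. If $a$ is normal with distribution $\mu_a$ and $f$ is a matrix valued function, then
\begin{equation}\label{eq:rankint}
\rk f(a)=\int\operatorname{rank}f(t)\,d\mu_a(t).
\end{equation}

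A module is \emph{defined over} a subalgebra $\cB$ if its projection has entries in $\cB$. Equivalently, it is the kernel of a matrix over $\wt\cB$. This property is preserved by intersections, and by images and preimages under scalar matrices. A \emph{linear relation} is a module in $\wt\cM^N\oplus\wt\cM^N$. If $M\xi=y$ is solvable, then $M^\dagger y$ is a solution.

Let $e$ be an idempotent matrix and $p$ the orthogonal projection with the same kernel. Then $p(e+e^*-1)=e^*$ and $(e+e^*-1)^2=1+(e-e^*)^*(e-e^*)$, so
\begin{equation}\label{eq:proj}
p=e^*(e+e^*-1)^{-1}.
\end{equation}

\subsection{Rational functions}

The \emph{rational functions} of a family of operators in $\wt\cM$ are the operators $u^tL^{-1}v$, where $L$ is an invertible affine linear pencil in these operators with scalar coefficients. They form the rational closure of the algebra generated by the family \cite[Chapter~7]{Cohn}, \cite[Section~4]{MSY}. This is an algebra, and it contains the entries of the inverse of any invertible matrix over it. For a selfadjoint family it is a $*$-algebra.

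\subsection{Reduced words and a derivation}

It is convenient to set $\cA_0=\C$. A \emph{reduced word} is a product $x_1\cdots x_m$ of centered elements $x_k\in\cA_{i_k}$ with $i_k\ne i_{k+1}$. By freeness,
\[
L^2(\cM)=\C\oplus\bigoplus_{m\ge1}\ \bigoplus_{i_1\ne i_2\ne\dots\ne i_m}L^2_0(\cA_{i_1})\otimes\dots\otimes L^2_0(\cA_{i_m}),
\]
where $L^2_0$ denotes the centered part. If $\cN=\cB_1\vee\dots\vee\cB_n$ with $\cB_i\subseteq\cA_i$, then $L^2(\cN)$ is the corresponding sum formed from the $\cB_i$. Hence on reduced words
\begin{equation}\label{eq:mult}
\E_\cN[x_1\cdots x_m]=\E_{\cB_{i_1}}[x_1]\cdots\E_{\cB_{i_m}}[x_m].
\end{equation}
Conditional expectations, including $\varphi$, are applied to matrices entrywise. The next lemma is a variant of the property $(\nabla)$ of \cite{V99,LS}.

\begin{lemma}\label{lem:nabla}
Let $\cN=\bigvee_i\cB_i$ and $\cN'=\bigvee_i\cB_i'$ with $\cB_i,\cB'_i\subseteq\cA_i$, and fix $j$ with $\cB_j=\cB_j'$. Let $p_i\in M_d(\cA_i)$, $0\le i\le n$, be positive, and put $G=(\eps+\sum_ip_i)^{-1}$ for $\eps>0$. If $y=1$, or $y=p_i$ with $i\ne j$, then
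\[
\E_\cN[Gp_j]\,\E_{\cN'}[Gy]=\E_\cN[G]\,\E_{\cN'}[p_jGy].
\]
\end{lemma}

\begin{proof}
The algebra $\mathcal P$ generated by the $\cA_i$ is their algebraic free product. So there is a derivation $\nabla_j:\mathcal P\to\mathcal P\otimes\mathcal P$ with $\nabla_jx=x\otimes1-1\otimes x$ on $\cA_j$ and $\nabla_j=0$ on the other $\cA_i$. On a reduced word,
\[
\nabla_j(x_1\cdots x_m)=\sum_{k:\,i_k=j}\bigl(x_1\cdots x_k\otimes x_{k+1}\cdots x_m-x_1\cdots x_{k-1}\otimes x_k\cdots x_m\bigr).
\]
By \eqref{eq:mult} and $\cB_j=\cB_j'$, the map $x\otimes x'\mapsto\E_\cN[x]\E_{\cN'}[x']$ annihilates each bracket. It therefore annihilates $\nabla_j\mathcal P$. Applying this to the entries of $H^my$, where $H=\sum_ip_i$, gives
\[
\sum_{s+t=m-1}\bigl(\E_\cN[H^sp_j]\,\E_{\cN'}[H^ty]-\E_\cN[H^s]\,\E_{\cN'}[p_jH^ty]\bigr)=0.
\]
Multiply by $(-\eps)^{-m-1}$ and sum over $m\ge1$. This proves the identity for $\eps>\|H\|$, and both sides are analytic in $\eps>0$.
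\end{proof}

\section{A rank inequality for free random variables}\label{sec:rank}

Let $\cH$ be a Hilbert space ultrapower of $L^2(\cM)$ along a free ultrafilter on $\mathbb N$, with $\cM$ acting on the left. A matrix $T$ over $\cM$ which is injective on $Z\otimes\cH$ is bounded below, and then $(T^*T)^{-1}T^*$ is a bounded left inverse.

The \emph{support} of $\zeta\in Z\otimes\cH$ is the smallest subspace $V\subseteq Z$ with $\zeta\in V\otimes\cH$. For a scalar matrix $C$, the support of $C\zeta$ is $CV$. The following proof counts dimensions by means of the first letter of a word, in the spirit of Linnell's argument for free groups \cite{Linnell93}.

\begin{lemma}\label{lem:rank}
Let $T_i$, $0\le i\le n$, be matrices over $\cA_i$. Let $\zeta\in Z\otimes\cH$ have support $V$ and satisfy $T_i\zeta=0$ for all $i$. Then
\[
\sum_{i=0}^n\rk(T_i|_V)\le\dim V.
\]
The inequality is strict if $\zeta\in Z\otimes\cM$ and $\varphi(\zeta)\ne0$.
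\end{lemma}

\begin{proof}
Write $\zeta=\sum_{s=1}^mz_s\otimes\xi_s$, where $(z_s)$ is a basis of $V$ and the $\xi_s$ are orthonormal. Use this basis to view $T_i|_V$ as a matrix with $m$ columns. It annihilates the column $(\xi_s)$.

Let $\Pi_i$ be the projection of $L^2(\cM)$ onto the closed span of the reduced words beginning with a letter from $\cA_i$, so that $\Pi_0=0$. These projections are mutually orthogonal, they annihilate $1$, and
\[
(1-\Pi_i)\,x\,(1-\Pi_i)=\varphi(x)(1-\Pi_i)\qquad(x\in\cA_i).
\]
All these relations persist on $\cH$.

Fix $i$, and let $w_1,\dots,w_l$ be an orthonormal basis of the span of the vectors $(1-\Pi_i)\xi_s$. By the displayed relation, the map $J(x_1,\dots,x_l)=\sum_tx_tw_t$ extends to an isometry from the space of rows $L^2(\cA_i)^l$ into $\cH$. Both $J$ and $J^*$ commute with the left action of $\cA_i$. Let $X$ be the $m\times l$ matrix over $L^2(\cA_i)$ with rows $X_s=J^*\xi_s$. Then $(T_i|_V)X=0$, so
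\[
\rk X\le m-\rk(T_i|_V).
\]
Let $q\in M_l(\cA_i)$ be the right support projection of $X$, with rows $q_t$. Since $Xq=X$,
\[
\langle\xi_s,w_t\rangle=\varphi(X_{st})=\varphi((Xq)_{st})=\langle X_s,q_t\rangle=\langle\xi_s,Jq_t\rangle.
\]
Bessel's inequality for the orthonormal family $(\xi_s)$ now gives
\[
\sum_s\|(1-\Pi_i)\xi_s\|^2=\sum_{s,t}|\langle\xi_s,Jq_t\rangle|^2\le\sum_t\|q_t\|^2=(\Tr\otimes\varphi)(q)=\rk X.
\]
Thus $\rk(T_i|_V)\le\sum_s\|\Pi_i\xi_s\|^2$. Summing over $i$ we obtain
\[
\sum_i\rk(T_i|_V)\le m-\sum_s|\langle\xi_s,1\rangle|^2,
\]
which contains both assertions.
\end{proof}

\begin{remark}\label{rem:normalize}
If the $T_i$ have a common nonzero kernel vector $\zeta\in\wt Z$, then they have one to which the strict inequality applies. Indeed, choose a projection $q\in\cM$ such that $\zeta q$ is bounded and has a nonzero entry $x$, and replace $\zeta$ by $\zeta qx^*$.
\end{remark}

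\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Under the first hypothesis, Lemma~\ref{lem:rank} excludes a common nonzero kernel vector in $\C^d\otimes\cH$. Under the second, it excludes one in $\wt\cM^d$, by Remark~\ref{rem:normalize}.
\end{proof}

The injectivity statement also holds for matrices $T_i$ over $\wt\cA_i$, since each can be replaced by the orthogonal projection with the same kernel.

\section{Frames and their singularities}\label{sec:frames}

\begin{definition}
A \emph{frame} on $Z$ is a family $e_0,\dots,e_n\in\operatorname{End}(Z)\otimes\wt\cM$ such that $\sum_ie_i=1$, $e_ie_j=0$ for $i\ne j$, and $\ker e_i$ is defined over $\cA_i$. It is \emph{integrable} if all entries of the $e_i$ are in $L^1$. A subspace $V\subseteq Z$ is \emph{invariant} if $e_i\wt V\subseteq\wt V$ for all $i$.
\end{definition}

Let $p_i\in\operatorname{End}(Z)\otimes\cA_i$ be the orthogonal projection with the same kernel as $e_i$, and let $H=\sum_ip_i$. Then
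\begin{equation}\label{eq:pe}
e_ip_i=e_i,\qquad p_je_i=\delta_{ij}p_i,\qquad\ran p_i=\ran e_i^*.
\end{equation}
The kernels of the $p_i$ intersect trivially, so $H$ is invertible, and
\begin{equation}\label{eq:H}
e_i=H^{-1}p_i,\qquad H^{-1}=\sum_ie_ie_i^*.
\end{equation}

\begin{lemma}\label{lem:invariant}
\begin{enumerate}[(i)]
\item[]
\item For every $V\subseteq Z$ we have $\sum_i\rk(p_i|_V)\ge\dim V$, with equality if and only if $V$ is invariant.
\item If $U\subseteq Z$ satisfies $\sum_i\dim(\wt U\cap\ran p_i)\ge\dim U$, then $U^\perp$ is invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $\rk(p_i|_V)=\dim e_i\wt V$ and $\wt V\subseteq\bigoplus_ie_i\wt V$. In (ii), the ranges of the $e_i^*$ are independent, so the hypothesis forces $\wt U=\bigoplus_i(\wt U\cap\ran e_i^*)$. Hence every $e_i^*$ preserves $\wt U$.
\end{proof}

Given a row $\lambda\in Z^*$ and a vector $w\in Z$, we call the frame \emph{reduced} for $(\lambda,w)$ if no nonzero invariant subspace lies in $\ker\lambda$ and no proper invariant subspace contains $w$. The next proposition plays the role of the Popov--Belevitch--Hautus test \cite{Kailath}.

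\begin{proposition}\label{prop:reduced}
Suppose the frame is reduced for $(\lambda,w)$. Then all entries of $e_0,\dots,e_n$ belong to the $\cM$-bimodule $\mathcal X\subseteq\wt\cM$ generated by $1$ and the operators $\lambda e_jw$, $0\le j\le n$.
\end{proposition}

\begin{proof}
We first show that the rows $\lambda e_i$ have entries in $\mathcal X$. Consider the matrix $\Gamma$ over $\cM$ which acts on $Z^{n+1}$ by
\[
\Gamma(\zeta_0,\dots,\zeta_n)=\Bigl(\bigl((1-p_i)\zeta_i\bigr)_i,\ \sum_i\zeta_i,\ (w^*\zeta_i)_i\Bigr).
\]
Suppose that $\Gamma\zeta=0$ for some nonzero $\zeta\in Z^{n+1}\otimes\cH$. Let $S$ be the support of $\zeta$, let $S_i=\pr_iS$ be the support of $\zeta_i$, and put $U=\sum_iS_i$. Then $U\ne0$ and $U\perp w$. Moreover $S$ lies in the kernel of the summation map $\bigoplus_iS_i\to U$. Lemma~\ref{lem:rank}, applied to $T_i=(1-p_i)\pr_i$, gives
\[
\sum_i\bigl(\dim S_i-\dim(\wt S_i\cap\ran p_i)\bigr)\le\dim S\le\sum_i\dim S_i-\dim U.
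\]
By Lemma~\ref{lem:invariant}(ii), $U^\perp$ is a proper invariant subspace containing $w$, a contradiction. So $\Gamma$ has a bounded left inverse. Apply it to the identity
\[
\Gamma(e_0^*\lambda^*,\dots,e_n^*\lambda^*)=\bigl(0,\ \lambda^*,\ ((\lambda e_jw)^*)_j\bigr)
\]
and take adjoints. This proves the claim about $\lambda e_i$.

Next, $H+\lambda^*\lambda$ has a bounded inverse. Otherwise some nonzero $\zeta\in Z\otimes\cH$ would be annihilated by $\lambda$ and by all $p_i$. Its support would lie in $\ker\lambda$, and it would be invariant by Lemmas~\ref{lem:rank} and~\ref{lem:invariant}(i). Hence
\[
e_i=(H+\lambda^*\lambda)^{-1}\bigl(p_i+\lambda^*\cdot\lambda e_i\bigr)
\]
has entries in $\mathcal X$.
\end{proof}

\section{Conditional expectations of frames}\label{sec:cond}

\subsection{Conditional expectations preserve frames}

\begin{proposition}\label{prop:frame}
Let $(e_i)$ be an integrable frame, and let $\cN=\bigvee_i\cB_i$ with $\cB_i\subseteq\cA_i$ and $\cB_0=\C$. Then $(\E_\cN[e_i])_i$ is a frame, and
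\[
\ker\E_\cN[e_j]=\ker\E_{\cB_j}[e_j].
\]
If $\cB_j=\cA_j$, this kernel equals $\ker e_j$.
\end{proposition}

\begin{proof}
Let $G=(\eps+H)^{-1}$ and $\eps\downarrow0$. Since $H$ is injective, $GH\to1$ and $\eps^{1/2}H^{1/2}G\to0$ boundedly and strongly. Recall that $\|y_\eps x\|_1\to0$ whenever $x\in L^1$ and $y_\eps\to0$ boundedly and strongly. We need three estimates.

First, $Gp_i=GHe_i\to e_i$ in $L^1$.

Second, by \eqref{eq:H}, $H^{-1/2}$ is the modulus of the adjoint of the row $(e_0,\dots,e_n)$, so it is integrable. Since $0\le\eps^{1/2}G\le\frac12H^{-1/2}$, the family $\eps^{1/2}G$ is bounded in $L^1$.

Third, for $i\ne j$ we have $p_jGp_i=p_j(1-\eps G)e_i=-\eps p_jGe_i$. As $\|p_jH^{-1/2}\|\le1$,
\[
\eps^{-1/2}p_jGp_i=-(p_jH^{-1/2})(\eps^{1/2}H^{1/2}G)e_i\longrightarrow0\quad\text{in }L^1.
\]

Now let $\cN'$ be as in Lemma~\ref{lem:nabla}, with $\cB_j'=\cB_j$. For $i\ne j$ that lemma reads
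\[
\E_\cN[Gp_j]\,\E_{\cN'}[Gp_i]=\E_\cN[\eps^{1/2}G]\;\E_{\cN'}[\eps^{-1/2}p_jGp_i].
\]
Conditional expectations are $L^1$-contractions, and multiplication is continuous in measure. Passing to the limit in measure gives
\begin{equation}\label{eq:orth}
\E_\cN[e_j]\,\E_{\cN'}[e_i]=0\qquad(i\ne j).
\end{equation}
With $\cN'=\cN$, this shows that the matrices $\E_\cN[e_i]$, whose sum is $1$, are mutually annihilating idempotents. With $\cN'=\cB_j$, summation over $i\ne j$ gives $\E_\cN[e_j]=\E_\cN[e_j]\E_{\cB_j}[e_j]$. The same holds with $\cN$ and $\cB_j$ interchanged, so the two kernels agree. In particular they are defined over $\cB_j$.

Finally, if $\cB_j=\cA_j$, then \eqref{eq:pe} gives $\E_\cN[e_j]p_j=\E_\cN[e_j]$ and $p_j\E_\cN[e_j]=p_j$.
\end{proof}

\subsection{The fixed point equations}

By Proposition~\ref{prop:frame}, the matrices $g_j=\varphi(e_j)$ are scalar idempotents, and they determine everything else. Indeed, $\E_{\cA_j}[e_j]$ is the idempotent with kernel $\ker e_j$ and range $\bigcap_{i\ne j}\ker g_i=\ran g_j$. From it one obtains $\E_{\cB_j}[e_j]$ by a computation inside $\cA_j$.

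The $g_j$ are found from the usual subordination equations \cite{BMS,LS} for the positive pencil $\eps+\sum_i p_i$. We include a proof in this setting.

\begin{proposition}\label{prop:fixed}
Let $(e_i)$ be an integrable frame. For each $\eps>0$ the system
\begin{equation}\label{eq:fixed}
\varphi\Bigl[\Bigl(\eps+p_i+\sum_{j\ne i}\sigma_j\Bigr)^{-1}\Bigr]=\Bigl(\eps+\sum_j\sigma_j\Bigr)^{-1}\qquad(0\le i\le n)
\end{equation}
has exactly one solution in positive semidefinite scalar matrices $\sigma_i=\sigma_i(\eps)$, and
\[
g_i=\lim_{\eps\downarrow0}\Bigl(\eps+\sum_j\sigma_j\Bigr)^{-1}\sigma_i.
\]
\end{proposition}

\begin{proof}
For a scalar matrix $\omega>0$ put $h_i(\omega)=\varphi[(\omega+p_i)^{-1}]^{-1}-\omega$. The variational formula for a Schur complement gives, for $x\in Z$,
\[
\langle h_i(\omega)x,x\rangle=\min_{\theta\in Z\otimes L^2_0(\cA_i)}\bigl(\|p_i(x+\theta)\|^2+\langle\omega\theta,\theta\rangle\bigr).
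\]
So $h_i$ is nonnegative and increasing, and $h_i(\kappa\omega)\le\kappa h_i(\omega)$ for $\kappa\ge1$. With $\omega_i=\eps+\sum_{j\ne i}\sigma_j$, the system \eqref{eq:fixed} reads $\sigma_i=h_i(\omega_i)$.

For existence, set $\sigma_j=\varphi(G)^{-1}\varphi(Gp_j)$. Then $\eps+\sum_j\sigma_j=\varphi(G)^{-1}$. Lemma~\ref{lem:nabla} with $\cN=\C$, $\cN'=\cA_i$ and $y=1$ gives $\E_{\cA_i}[p_jG]=\sigma_j\E_{\cA_i}[G]$ for $j\ne i$. Applying $\E_{\cA_i}$ to $(\eps+H)G=1$ therefore yields
\[
\E_{\cA_i}[G]=(\omega_i+p_i)^{-1},
\]
and \eqref{eq:fixed} follows on applying $\varphi$. Since $0<G\le(\eps+p_i)^{-1}$, we get $\omega_i\ge\eps$, and hence $\sigma_i=h_i(\omega_i)\ge0$. The limit formula is the statement $\varphi(Gp_i)\to\varphi(e_i)$.

Let $(\sigma_i)$ and $(\sigma_i')$ be two positive semidefinite solutions, and let $\kappa\ge1$ be minimal with $\omega_i\le\kappa\omega_i'$ for all $i$. Then $\sigma_j\le\kappa\sigma_j'$ for all $j$, so $\omega_i\le\kappa\omega_i'-(\kappa-1)\eps$. This forces $\kappa=1$, and by symmetry the solutions coincide.
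\end{proof}

\section{Linearizations and conditional expectations}\label{sec:lin}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:main}

\emph{Step 1: the frame of a linearization.}
Let $Z=(\C^N)^{n+1}$, with coordinates $\zeta=(\xi,\eta_1,\dots,\eta_n)$, and put
\[
T_0\zeta=C_0\xi+\eta_1+\dots+\eta_n,\qquad T_i\zeta=\eta_i-A_i\xi\quad(1\le i\le n).
\]
The square matrix $T$ with block rows $T_0,\dots,T_n$ is injective because $L$ is, so it is invertible. Let $\Delta_i$ be the projection onto the $i$-th block. Then $e_i=T^{-1}\Delta_iT$ defines a frame with $\ker e_i=\ker T_i$.

Put $\lambda\zeta=u^t\xi$ and $w=(0,v,0,\dots,0)$. The first component of $e_0w$ is $L^{-1}v$. Also $e_jw=0$ for $j\ge2$, and $\lambda w=0$. Hence
\begin{equation}\label{eq:outputs}
\lambda e_0w=r,\qquad\lambda e_1w=-r,\qquad\lambda e_jw=0\quad(j\ge2).
\end{equation}

\emph{Step 2: reduction.}
Sums and intersections of invariant subspaces are invariant. Let $V$ be the smallest invariant subspace containing $w$, and let $V_0$ be the largest invariant subspace of $V\cap\ker\lambda$. Let $\pi:V\to V/V_0$ be the quotient map, and let $\bar e_i$, $\bar\lambda$, $\bar w$ be the induced objects on $V/V_0$. The module
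\begin{equation}\label{eq:kerbar}
\ker\bar e_i=\pi\bigl((1-e_i)\wt V\bigr)=\pi(\wt V\cap\ker T_i)
\end{equation}
is defined over $\cA_i$. So $(\bar e_i)$ is a frame, and by construction it is reduced for $(\bar\lambda,\bar w)$. We have $\bar\lambda\bar e_j\bar w=\lambda e_jw$. Thus \eqref{eq:outputs} and Proposition~\ref{prop:reduced} show that $(\bar e_i)$ is integrable.

Fix $\cN=\bigvee_j\cB_j$ and write $\hat e_i=\E_\cN[\bar e_i]$. By Proposition~\ref{prop:frame} this is a frame, and clearly
\begin{equation}\label{eq:Er}
\E_\cN[r]=\bar\lambda\hat e_0\bar w.
\end{equation}

\emph{Step 3: the relations.}
Let $J$ be the set of $j\ge1$ with $\cB_j\ne\cA_j$, and let $K=\{1,\dots,n\}\setminus J$. For $j\in J$ put $\rho_j\zeta=(\xi,\eta_j)$ and
\[
W_j=\{\zeta\in\wt V:\E_{\cB_j}[\bar e_j]\,\pi\zeta=0\},\qquad\Omega_j(\cB_j)=\rho_jW_j.
\]
This relation is defined over $\cB_j$ and does not depend on the other subalgebras. Let $Z_j=\ker\rho_j\subseteq Z$. Note that $e_jZ_j=0$. The system \eqref{eq:system} now reads
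\begin{equation}\label{eq:system2}
e_0(\zeta-w)=0,\qquad e_k\zeta=0\quad(k\in K),\qquad\zeta\in W_j+\wt Z_j\quad(j\in J).
\end{equation}

To solve it, choose $\zeta'\in\wt V$ with $\pi\zeta'=\hat e_0\bar w$. By Proposition~\ref{prop:frame}, $\zeta'\in W_j$ for $j\in J$, and the vectors $e_0(\zeta'-w)$ and $e_k\zeta'$, $k\in K$, belong to $\wt V_0$. Since $\wt V_0\subseteq W_j$, the vector
\[
\zeta=\zeta'-e_0(\zeta'-w)-\sum_{k\in K}e_k\zeta'
\]
is a solution.

Conversely, let $\zeta$ be any solution of \eqref{eq:system2}. Then $e_i\zeta\in\wt V$ for every $i$, so $\zeta\in\wt V$. For $j\in J$ it follows that $\zeta\in W_j+\wt{Z_j\cap V}$. The scalar vectors in $\pi(Z_j\cap V)$ are annihilated by $\bar e_j$, hence also by $\E_{\cB_j}[\bar e_j]$. Therefore $\zeta\in W_j$. Proposition~\ref{prop:frame} now gives $\hat e_i\pi\zeta=0$ for all $i\ge1$ and $\hat e_0(\pi\zeta-\bar w)=0$. Thus $\pi\zeta=\hat e_0\bar w$, and $u^t\xi=\E_\cN[r]$ by \eqref{eq:Er}. This proves (ii).

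\emph{Step 4: the closed formula.}
Take $\cB_i=\cA_i$ for $i\in I$ and $\cB_j=\C$ otherwise. The relation
\[
\Omega=\Bigl\{\Bigl(\xi,\sum_{j\notin I}\eta_j\Bigr):(\xi,\eta_j)\in\Omega_j(\C)\text{ for all }j\notin I\Bigr\}
\]
is defined over $\C$. Let $Q$ be the orthogonal projection onto its domain, and $P$ the orthogonal projection with kernel $\{\eta:(0,\eta)\in\Omega\}$. For a suitable scalar matrix $F$,
\[
\Omega=\{(\xi,\eta):Q\xi=\xi,\ P\eta=PF\xi\}.
\]
Put $M=P(C_0+F+\sum_{i\in I}A_i)Q$. Then (ii) says that
\begin{equation}\label{eq:M}
M\xi=Pv\text{ is solvable, and every solution satisfies }u^tQ\xi=\E_I[r].
\end{equation}
Taking $\xi=M^\dagger Pv$ and using $M^\dagger=QM^\dagger P$ gives \eqref{eq:main}.\qed

\begin{remark}\label{rem:compute}
\begin{enumerate}[(i)]
\item[]
\item The construction uses only data of the individual variables. Lemma~\ref{lem:invariant}(i) describes the invariant subspaces through the numbers $\rk(T_i|_V)$. Then \eqref{eq:kerbar} gives the projections $\bar p_i$, and Proposition~\ref{prop:fixed} gives the relations.
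\item Suppose that the $A_i$ and $L^{-1}$ are bounded and that $\varphi(L^{-1})$ is invertible, as in \cite{LS}. Then Step~2 may be run with $V=Z$ and $V_0=0$. The first component of $e_j\zeta$ is $-L^{-1}(\eta_j-A_j\xi)$, and the idempotent $\varphi(e_j)$ has trace $N$. So $\Omega_j(\C)$ is the graph of the matrix $\varphi(L^{-1})^{-1}\varphi(L^{-1}A_j)$. Hence $P=Q=I_N$, and the formula takes the form \eqref{eq:LS}.
\end{enumerate}
\end{remark}

\subsection{Variables without atoms}

For a pencil $L=C_0+\sum_iC_i\otimes a_i$ of size $N$ and a subspace $V\subseteq\C^N$, write $C(V)=C_0V+\dots+C_nV$.

\begin{lemma}\label{lem:pencil}
Let the $a_i$ be free and selfadjoint without atoms, and let $u\in\C^N$.
\begin{enumerate}[(i)]
\item If $\dim C(V)\ge\dim V$ for all $V$, then $L$ is invertible.
\item If $\dim C(V)>\dim V$ for all nonzero $V\subseteq\ker u^t$, then $YL+yu^t=I_N$ for a matrix $Y$ and a column $y$ with bounded entries.
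\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we take $u=0$. The operators $c_i=(a_i+\mathrm i)^{-1}$ are bounded and normal without atoms, and $L=C_0'+\sum_iC_i\otimes c_i^{-1}$ with $C_0'=C_0-\mathrm i\sum_iC_i$. For $\zeta=(\xi,\theta_1,\dots,\theta_n)$ put
\[
T_0\zeta=\Bigl(C_0'\xi+\sum_i\theta_i,\ u^t\xi\Bigr),\qquad T_i\zeta=c_i\theta_i-C_i\xi,
\]
and let $T$ be the bounded matrix with these block rows. The substitution $\theta_i=c_i^{-1}C_i\xi$ gives $T\zeta=(L\xi,u^t\xi,0,\dots,0)$. So it suffices to show that $T$ is injective in case (i) and has a bounded left inverse in case (ii).

Let $\zeta\neq0$ be a kernel vector of $T$ with entries in $\cH$. In case (i) we choose it as in Remark~\ref{rem:normalize}. Let $S$, $V$, $U_i$ be the supports of $\zeta$, $\xi$, $\theta_i$, and put $U=\sum_iU_i$. The equations give $V\subseteq\ker u^t$, $C_iV\subseteq U_i$ and $C_0'V\subseteq U$. Hence $C(V)\subseteq U$.

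The scalar pencil $t\pr_i-C_i\pr_0$ maps $S$ into $U_i$. Since $\pr_iS=U_i$, it is onto for all but finitely many $t$, and \eqref{eq:rankint} gives $\rk(T_i|_S)=\dim U_i$. Moreover $S$ lies in the kernel of the surjection $V\oplus\bigoplus_iU_i\to U$ given by the first component of $T_0$. By Lemma~\ref{lem:rank},
\[
\sum_i\dim U_i\le\dim S\le\dim V+\sum_i\dim U_i-\dim U.
\]
Thus $\dim C(V)\le\dim U\le\dim V$. In case (i) the last inequality is strict, a contradiction. In case (ii) we conclude that $V=0$, hence $U=0$ and $\zeta=0$, again a contradiction.
\end{proof}

Part (i) and the following corollary are known for bounded variables \cite{SS,MSY}. We record the deduction because our variables may be unbounded.

\begin{corollary}\label{cor:field}
The rational functions of free selfadjoint variables without atoms form a division ring.
\end{corollary}

\begin{proof}
If $r=u^tL^{-1}v$, then the pencil $\left(\begin{smallmatrix}L&v\\u^t&0\end{smallmatrix}\right)$ has rank $N+\rk r$. If it is invertible, so is $r$. Otherwise Lemma~\ref{lem:pencil}(i) gives a subspace which its coefficients map into a subspace of smaller dimension. Then its rank is at most $N$, and $r=0$.
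\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diffuse}]
(i) The pencil $M$ in \eqref{eq:M} has entries in a division ring, by Corollary~\ref{cor:field}. Choose a maximal invertible square submatrix $M'=RMS$, where the scalar matrices $R$ and $S$ select its rows and columns. All columns of $M$ are right linear combinations of the columns of $MS$. So $M\xi=Pv$ has a solution $\xi=S\xi'$, and necessarily $\xi'=M'^{-1}RPv$. Hence
\[
\E_I[r]=(u^tQS)\,M'^{-1}\,(RPv).
\]

(ii) Suppose that $0\ne V\subseteq\ker u^t$ and $\dim C(V)\le\dim V$. As $L$ is injective, equality holds. In bases adapted to $V$ and $C(V)$, the pencil $L$ is block upper triangular with square diagonal blocks. The first block is injective, so both are invertible. Since $u^t$ vanishes on $V$, the second block alone linearizes $r$, contradicting minimality. Therefore Lemma~\ref{lem:pencil}(ii) gives $YL+yu^t=I_N$.

The same argument for the minimal linearization $r^*=v^*(L^*)^{-1}\bar u$ gives $LY'+vy'=I_N$, with $Y'$ and $y'$ bounded. Consequently
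\[
L^{-1}=Y+yu^tL^{-1}=Y+yu^t(Y'+L^{-1}vy')=(Y+yu^tY')+y\,r\,y'.\qedhere
\]
\end{proof}

\subsection{Variables with atoms}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}]
Let $r\in\cR\cap L^1$, and keep the notation of Section~\ref{ssec:main}. By \eqref{eq:H}, \eqref{eq:Er} and Proposition~\ref{prop:frame},
\[
\E_I[r]=\bar\lambda\Bigl(\Sigma+\sum_{i\in I}\bar p_i\Bigr)^{-1}\bar p_0\,\bar w
\]
for a scalar matrix $\Sigma$. Since $\bar p_0$ is scalar too, the first assertion follows once we show that $\bar p_i$ has entries in $\cR\cap\cR_I^+$ for $i\in I$. The entries of $\bar e_i$ lie in $\cR$, so by \eqref{eq:proj} those of $\bar p_i$ do as well.

Write $T_i=T_i(a_i)$, where $T_i(t)$ is a scalar pencil in one real variable. Let $W$ be $V$ or $V_0$. Let $\nu_i(t)\ge0$ be the amount by which the rank of $T_i(t)|_W$ falls below its maximum over $t$. It vanishes outside a finite set. Since $\sum_i\rk(T_i|_W)=\dim W$, formula \eqref{eq:rankint} shows that
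\[
\sum_{i=1}^n\sum_t\nu_i(t)\,\mu_{a_i}(\{t\})\in\mathbb Z.
\]
Hence every atom of $a_i$ at which one of these two ranks drops is resonant.

By \eqref{eq:kerbar}, $\bar p_i=f(a_i)$, where $f(t)$ is the orthogonal projection with kernel $\pi(V\cap\ker T_i(t))$. Linear algebra over $\C(t)$ shows that $f$ agrees with a rational matrix function $f_0$ outside a finite set. Being bounded, $f_0$ has no real poles. Near a point where neither rank drops, the space $V\cap\ker T_i(t)$ varies continuously and its image under $\pi$ has constant dimension. There $f$ is continuous, so $f=f_0$. Thus $f(a_i)-f_0(a_i)$ is a finite linear combination of spectral projections at resonant atoms, with scalar matrix coefficients. This proves the first assertion.

Now suppose that one variable $b$ has no atoms. As $\E_I$ fixes $\cR_I^+\cap L^1$, it suffices to show that every spectral projection at a resonant atom lies in $\cR$. Let $t_s$ be an atom of $a_{i_s}$ for $1\le s\le m$, and suppose that their masses add up to an integer $k$. Then $k\le m$, and
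\[
D=\diag(a_{i_1}-t_1,\dots,a_{i_m}-t_m)
\]
has a kernel of dimension $k$. Identify $\C^m$ with the polynomials of degree less than $m$, and define a $k\times m$ matrix $B$ by
\[
Bf=\bigl(f(b),f'(b),\dots,f^{(k-1)}(b)\bigr)^t.
\]
Linearly independent polynomials have a nonzero Wronskian. So \eqref{eq:rankint} gives $\rk(B|_U)=\min(k,\dim U)$ for every subspace $U\subseteq\C^m$. Also $\rk(D|_U)\ge\dim U-k$, and therefore
\[
\rk(D|_U)+\rk(B|_U)\ge\dim U.
\]
Group the rows of $D$ by their variables; the ranks of the groups add up to at least $\rk(D|_U)$. None of them involves $b$, so Theorem~\ref{thm:gap} shows that $\ker D\cap\ker B=0$. These kernels have dimensions $k$ and $m-k$, so they are complementary. The idempotent with kernel $\ker D$ and range $\ker B$ is
\[
e=(D^2+B^*B)^{-1}D^2\in M_m(\cR).
\]
By \eqref{eq:proj}, the orthogonal projection onto $\ker D$ belongs to $M_m(\cR)$. Its diagonal entries are the required spectral projections.
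\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A rational resolvent}

Let $a,b$ be free and selfadjoint, and let $\alpha,\beta$ be real numbers such that $1-\alpha a-\beta b$ is injective. The operator
\[
\Psi=\bigl(1-za(1-\alpha a-\beta b)^{-1}a\bigr)^{-1}
\]
is bounded for every non-real $z$. It is the upper left entry of the inverse of
\[
\begin{pmatrix}1&-za\\-a&1-\alpha a-\beta b\end{pmatrix}.
\]
This function is treated in \cite{LS} under a smallness condition. Theorem~\ref{thm:main} applies to all such $a,b,\alpha,\beta,z$, even when the inner inverse is not integrable.

\subsection{The projections and the generalized inverse are needed}

Let $b$ be a symmetric Bernoulli variable, and let $a$ be selfadjoint, centered and free from $b$, with $\|a\|<1$. Then
\[
(a+b)^{-1}=\sum_{m\ge0}(-1)^mb(ab)^m
\]
is a sum of reduced words containing $b$. So $\E_a[(a+b)^{-1}]=0$, which is not of the form $(a+F)^\dagger$ when $a$ is not constant.

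In Example~\ref{ex:theta} with rational $\theta$, the projection onto $\ker a$ is a bounded rational function of $a$ and $b$, and it is its own conditional expectation. No formula involving only ordinary inverses of pencils in $a$ can produce it.

\subsection{Strictness in the rank criterion}

Let $p,q$ be free projections of trace $\frac12$. Then $\rk p+\rk q=1$, and $p+q$ has the arcsine law on $[0,2]$. It is injective but has no spectral gap. So the strict inequality in Theorem~\ref{thm:gap} cannot be weakened.

\subsection{Failure in weak $L^1$}

Let $x=a+c$, where $a$ is standard semicircular and $c$ is a standard circular element free from $a$. Operator-valued subordination for the $2\times2$ Hermitization of $x$ gives the well-known identities (see \cite{V00,BYZ})
\[
\E_a\bigl[x^*(xx^*+\eps^2)^{-1}\bigr]=a(a^2+\omega^2)^{-1},\qquad
\eps\,\varphi\bigl[(xx^*+\eps^2)^{-1}\bigr]=\omega-\eps,
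\]
where $\omega>0$ solves
\[
\omega-\eps=\omega\,\varphi[(a^2+\omega^2)^{-1}]=\tfrac12\bigl(\sqrt{\omega^2+4}-\omega\bigr).
\]
Since $\omega-\eps\le1$, the second identity gives $\mu_{|x|}([0,\eps])\le2\eps$. Thus $x^{-1}$ is in weak $L^1$, and it has a linearization of size one.

As $\eps\downarrow0$ we have $\omega^2\to\frac12$, so the regularized conditional expectations of $x^{-1}$ converge to $a(a^2+\frac12)^{-1}$. This is neither $0$ nor of the form $(a+F)^{-1}$. Hence \eqref{eq:main} does not extend to principal values in weak $L^1$.

\end{document}
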